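\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tO}{\widetilde O}
\newcommand{\D}{\mathcal D^{1,2}(\R^3)}
\DeclareMathOperator{\supp}{supp}

\title{\bf Nonradial solutions of the ``zero mass'' scalar field equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $-\Delta u=g(u)$, with $g$ odd, supercritical at the origin and subcritical at infinity, is known to have nonradial finite energy solutions in $\R^N$ for $N\ge4$. We show that it has infinitely many of them in $\R^3$, provided that $g$ is analytic, or that $tg'(t)/g(t)$ is monotone, or that a positive decreasing radial solution is nondegenerate.
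\end{abstract}

\section{Introduction and main results}

This paper is concerned with the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
-\Delta u=g(u)\quad\hbox{in }\R^3,\qquad u\in\D,
\end{equation}
in the ``zero mass case'' $g'(0)=0$. We want solutions which are \emph{nonradial}, that is, radially symmetric about no point.

Berestycki and Lions \cite{BL1,BL2,BL3} found a positive radial solution and infinitely many radial solutions in every dimension $N\ge3$, and they asked about nonradial ones \cite[Section 10.8]{BL2}. With a positive mass, these were obtained for $N\ge4$ in \cite{BW,LU,M1,JL}, and for all $N\ge2$ by Musso, Pacard and Wei \cite{MPW} when the ground state is nondegenerate (see also \cite{AMPW}). With zero mass, Mederski \cite{M2} proved that there is a nonradial solution if $N\ge4$, and infinitely many if moreover $N\ne5$ (see also \cite{CMP} for $N\ge5$).

The symmetries used in \cite{M2,CMP} are not available in $\R^3$. There we know of results for the conformally invariant power $g(t)=t^5$ \cite{D,dPMPP}, but of none for a nonlinearity which is supercritical at the origin. This is the case we treat. We set $G(t)=\int_0^tg$ and consider the following hypotheses:
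\begin{itemize}
\item[({\bf g1})] $g\in C^1(\R,\R)$ is odd;
\item[({\bf g2})] for some $q>6$, $g'(t)/|t|^{q-2}$ has a finite positive limit as $t\to0$;
\item[({\bf g3})] either $g$ has a positive zero, or $g(t)=o(t^5)$ as $t\to+\infty$;
\item[({\bf g4})] $g$ is real analytic on $(0,\infty)$ and, for some $\delta>0$, it extends holomorphically to the sector $\{0<|t|<\delta,\ |\arg t|<\delta\}$, where $|g(t)|\le C|t|^{q-1}$.
\end{itemize}

\begin{theorem}\label{th:an}
Under $(${\bf g1-4}$)$, problem \eqref{P} has a sequence of nonradial sign-changing solutions with unbounded energy.
\end{theorem}

The theorem applies to $g(t)=|t|^{q-2}t/(1+|t|^{q-p})$ with $p<6<q$, which is the model for the growth conditions of \cite{BF,AP}. It also applies to $|t|^{q-2}t-|t|^{r-2}t$ with $6<q<r$, and to every finite combination of powers satisfying ({\bf g1-3}).

Let $t_0\in(0,\infty]$ be the first positive zero of $g$. Analyticity can be traded for
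\begin{itemize}
\item[({\bf g5})] $\theta(t):=tg'(t)/g(t)$ is nonincreasing on $(0,t_0)$,
\end{itemize}
which is the usual uniqueness condition for positive solutions \cite{ET,CM}.

\begin{theorem}\label{th:mon}
The conclusion of Theorem \ref{th:an} also holds under $(${\bf g1-3}$)$ and $(${\bf g5}$)$.
\end{theorem}

Both results follow from a more precise one. We call a positive decreasing radial solution \emph{admissible} if it is nondegenerate, or if its degeneracy has finite odd order (Definition \ref{def:adm}).

\begin{theorem}\label{th:main}
Assume $(${\bf g1-2}$)$ and let $U$ be an admissible solution. For every large integer $K$ there are an integer $k$ with $\log k=K^2\log16+O(1)$, $n=(2K+1)k$ points $x_i$, signs $\sigma_i$, and a classical solution $u_K$ of \eqref{P} such that, as $K\to\infty$, the mutual distances of the points diverge and
\[
\Big\|u_K-\sum_{i=1}^n\sigma_iU(\cdot-x_i)\Big\|_\infty\to0,\qquad
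\int|\n u_K|^2=(1+o(1))\,n\int|\n U|^2 .
\]
The function $u_K$ changes sign, is nonradial, and has the symmetries of a regular prism with $k$ sides.
\end{theorem}

\begin{remark}
We do not reach the full generality of the Berestycki--Lions conditions. Our proof does not cover nonlinearities which are merely continuous, or negative on the right of the origin, or which have no admissible solution.
\end{remark}

Our zero mass setting follows the work of Azzollini and Pomponio \cite{AP} on $-\eps^2\Delta u=V(x)f'(u)$. They place a copy of the autonomous zero mass ground state at a movable point, use $V$ to separate its energy strictly from the level at infinity, and obtain solutions from a topological argument on the set of positions. Problem \eqref{P} has no potential, but the field of the other copies plays a similar role. We argue by a Lyapunov--Schmidt reduction, in the spirit of \cite{FW}, and by Brouwer's theorem.

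Since $U$ decays like $|x|^{-1}$, the energy of many signed copies differs from the level at infinity by a Coulomb energy in which equal signs attract. This energy is homogeneous, so it cannot select the size of a configuration, as the exponential interactions of \cite{MPW} do. We use two concentric rings. The inner one has $2Kk$ points of alternating sign and tends to expand, while the outer one has $k$ positive points and tends to shrink. The inner ring responds to the outer one with a small zigzag, which keeps them apart. The choice of $k$ makes the total Coulomb energy positive and very small. The size is then fixed by the contribution to $\int G(u)$ of the region \emph{far} from the points.

Balancing an attractive part against an alternating one is an idea of \cite{MPW}. The number of bumps serves as the large parameter in \cite{WY}, and the factor $\log k$ of a three-dimensional ring appears in \cite{dPMPP}.

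Section \ref{sec:glue} glues copies of $U$ at given points and computes the forces on them. In Section \ref{sec:rings} we balance these forces and prove Theorem \ref{th:main}. Section \ref{sec:adm} provides admissible solutions, and with them Theorems \ref{th:an} and \ref{th:mon}.

\section{Gluing results}\label{sec:glue}

In this section ({\bf g1-2}) hold, and $U$ is a positive radial solution of \eqref{P} with $U'(r)<0$ for $r>0$. Constants depend only on $g$ and $U$. We only apply $g$ to uniformly bounded functions, so we may use $|g'(t)|\le C|t|^{q-2}$. Set
\begin{gather*}
\jap x=1+|x|,\qquad \Gamma(x)=\frac1{4\pi|x|},\qquad L=-\Delta-g'(U),\\
\|\phi\|_*=\sup\jap x|\phi|,\qquad \|h\|_{**}=\sup\jap x^4|h|,
\end{gather*}
and let $Y$ be the space of continuous functions with $\|\phi\|_*<\infty$.

\begin{lemma}\label{le:U}
\begin{enumerate}
\item $C^{-1}\le\jap xU\le C$, $U=\Gamma*g(U)$ and $A:=\int g(U)>0$.
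\item The kernel of $L$ in $Y$ is spanned by $\partial_1U,\partial_2U,\partial_3U$ and at most one radial function $\zeta$, with $\zeta(0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A radial function of $\D$ is $O(r^{-1/2})$. By integrating $-(r^2U')'=r^2g(U)$ twice, a bound $U=O(r^{-\beta})$ with $\frac2{q-2}<\beta<\frac3{q-1}$ improves to the exponent $\beta(q-1)-2$. As $\frac12>\frac2{q-2}$, finitely many steps give $g(U)\in L^1$, and then $rU\to A/4\pi$. For large $r$ the function $rU$ is positive and concave, hence nondecreasing. So $A>0$.

2. An element $w$ of the kernel equals $\Gamma*(g'(U)w)$, so $|\n w|\le C\jap x^{-2}$. Its coefficient $w_l(r)$ along a spherical harmonic of degree $l$ is a multiple of the regular solution of a radial equation. For $l=1$ that solution is $v=-U'>0$. For $l\ge2$,
\[
\big(r^2(w_l'v-w_lv')\big)'=\big(l(l+1)-2\big)w_lv .
\]
Integration from $0$ to the first positive zero of $w_l$, or to $\infty$, shows that $w_l\equiv0$.
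\end{proof}

We say that $U$ is \emph{nondegenerate} if $\zeta$ is absent. Fix a smooth radial cut-off $0\le\chi\le1$, equal to $1$ on $B_{1/16}$ and supported in $B_{1/8}$, and put $Z=\chi\n U$, $Z_0=\chi\zeta$. In the nondegenerate case we omit everything which involves $Z_0$, and the numbers $a,\mu$ below are zero.

\begin{lemma}\label{le:lin}
Let $a\in\R$ and let $h$ be continuous with $\|h\|_{**}<\infty$. There is a unique $(\phi,c,\mu)\in Y\times\R^3\times\R$ such that
\[
\phi=\Gamma*\big(g'(U)\phi+h-c\cdot Z-\mu Z_0\big),\qquad \int Z\phi=0,\qquad\int Z_0\phi=a .
\]
Moreover $\|\phi\|_*+|c|+|\mu|\le C(\|h\|_{**}+|a|)$.
\end{lemma}

\begin{proof}
For $\|h\|_{**}\le1$ the functions $\Gamma*h$ are bounded in $C^1$, and $4\pi|x|\,\Gamma*h-\int h\to0$ at infinity, uniformly in $h$. Thus $h\mapsto\Gamma*h$ is compact with values in $Y$, and the system is a compact perturbation of the identity. If $h=0$ and $a=0$, testing with $\n U$ and $\zeta$ gives $c=0$ and $\mu=0$. Then $\phi=0$ by Lemma \ref{le:U} and the last two equations.
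\end{proof}

If $\|\phi\|_*\le1$, then $\jap x^4|g'(U+\phi)|\le C\jap x^{6-q}$. As $g'$ is continuous, for each $\tau>0$ there is $\delta>0$ such that $N(\phi):=g(U+\phi)-g(U)-g'(U)\phi$ satisfies
\begin{equation}\label{eq:N}
\|N(\phi)-N(\tilde\phi)\|_{**}\le\tau\|\phi-\tilde\phi\|_*\qquad\hbox{if }\|\phi\|_*,\|\tilde\phi\|_*\le\delta .
\end{equation}
So, for small $a$, the system of Lemma \ref{le:lin} with $h=N(\phi)$ has a unique small solution. By uniqueness it is radial, with $c=0$. We denote it by $(\phi^a,0,\mu(a))$. Then $U_a=U+\phi^a$ solves
\begin{equation}\label{eq:Ua}
-\Delta U_a=g(U_a)-\mu(a)Z_0,\qquad \|\phi^a\|_*+|\mu(a)|\le C|a| .
\end{equation}

\begin{definition}\label{def:adm}
$U$ is \emph{admissible} if it is nondegenerate, in which case we put $M=1$, or if $\mu(a)/a^M$ has a finite nonzero limit as $a\to0$ for some odd integer $M$.
\end{definition}

Let $U$ be admissible. Consider points $x_1,\dots,x_n$, with $r_{ij}=|x_i-x_j|$, signs $\sigma_i=\pm1$, and positive numbers $b,R,\eps$ such that
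\begin{equation}\label{eq:conf}
r_{ij}\ge\frac b2\ \ (i\ne j),\qquad |x_i|\le R,\qquad \frac1b+\sum_{j\ne i}\frac1{r_{ij}}\le\eps\le\frac R{b^2}.
\end{equation}
These conditions imply $b\le R$ and $n\le2\eps R$. We set
\begin{gather*}
\eta=R^2\eps^{q-2},\qquad \nu=\eps^{1/(M+1)},\qquad\omega(x)=\eps\min\{1,R/|x|\},\\
\chi_b=\chi(\cdot/b),\qquad\chi_i=\chi_b(\cdot-x_i),\qquad\chi_0=1-\sum_{i\ge1}\chi_i .
\end{gather*}

\begin{proposition}\label{pr:glue}
Suppose that $\eps+\eta+b^4\eps^{q-2}$ is small enough, and let $|a_i|\le\nu$. There are $c_i\in\R^3$, $\mu_i\in\R$ and
\begin{equation}\label{eq:u}
u=\sum_{i=1}^n\sigma_i(U+\phi_i)(\cdot-x_i)+\psi
\end{equation}
such that $\sigma_i(U+\phi_i)(\cdot-x_i)=\Gamma*h_i$ and $\psi=\Gamma*h_0$, where
\[
h_i=\chi_ig(u)-\sigma_i(c_i\cdot Z+\mu_iZ_0)(\cdot-x_i),\qquad h_0=\chi_0g(u).
\]
They satisfy
\begin{gather}
\|\phi_i-\phi^{a_i}\|_*+|c_i|+|\mu_i-\mu(a_i)|\le C\eps,\label{eq:est1}\\
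|\psi|\le C\eta\omega,\qquad|\n\psi|\le C\eta\eps/R,\qquad |u|\le C\omega\ \hbox{ on }\supp\chi_0 .\label{eq:est2}
\end{gather}
They depend continuously on the data, and they inherit every orthogonal symmetry of the family $(x_i,\sigma_i,a_i)$.
\end{proposition}

\begin{proof}
Let $x_i$ be a point nearest to $x$. Then $|x-x_j|\ge r_{ij}/2$, and $|x-x_j|\ge|x|/2$ if $|x|\ge2R$. Hence
\begin{equation}\label{eq:sum}
\sum_{j\ne i}\jap{x-x_j}^{-1}\le C\omega(x),
\end{equation}
and on $\supp\chi_0$ the term $j=i$ may be included. By scaling,
\begin{equation}\label{eq:om}
\Gamma*\omega^{q-1}\le C\eta\omega,\qquad|\n\Gamma|*\omega^{q-1}\le C\eta\eps/R .
\end{equation}

Let $\mathcal B$ be the set of the families of continuous functions $(\phi_1,\dots,\phi_n,\psi)$ with $\|\phi_i\|_*\le\delta$ and $\|\psi/\omega\|_\infty\le1$, with the distance given by the largest of these norms. Define $u$ by \eqref{eq:u}, and write $u_i:=\sigma_iu(\cdot+x_i)=U+\phi_i+v_i$. For two elements of $\mathcal B$ at distance $D$, \eqref{eq:sum} gives
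\[
\begin{array}{lll}
|v_i|\le C\eps,&|v_i-\tilde v_i|\le C\eps D&\hbox{on }\supp\chi_b,\\
|u|\le C\omega,&|u-\tilde u|\le C\omega D&\hbox{on }\supp\chi_0 .
\end{array}
\]
Put
\[
P_i=\chi_b\big[g(U+\phi_i+v_i)-g(U+\phi_i)\big]-(1-\chi_b)g(U+\phi_i).
\]
The last term has norm $\|\cdot\|_{**}$ at most $Cb^{5-q}\le C\eps$. On $\supp\chi_b$, for $|t|\le C(\jap x^{-1}+\eps)$, we have
\[
\jap x^4|g'(t)|\le C\big(\jap x^{6-q}+b^4\eps^{q-2}\big).
\]
Arguing as for \eqref{eq:N}, we obtain under our smallness assumption
\begin{equation}\label{eq:Pi}
\|P_i\|_{**}\le C\eps,\qquad\|P_i-\tilde P_i\|_{**}\le(\tau+C\eps)D .
\end{equation}

Now replace $\phi_i$ by the solution of Lemma \ref{le:lin} with data $N(\phi_i)+P_i$ and $a_i$, and replace $\psi$ by $\Gamma*(\chi_0g(u))$. Fix $\tau$ small, and $\delta$ accordingly. By \eqref{eq:N}, \eqref{eq:om} and \eqref{eq:Pi}, this map is a contraction of $\mathcal B$. Its fixed point satisfies the required equations and \eqref{eq:est2}. Subtracting the system for $\phi^{a_i}$ from that for $\phi_i$ gives \eqref{eq:est1}.

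The symmetry follows from uniqueness. For a fixed element of $\mathcal B$, the functions $P_i$ and $\chi_0g(u)$ depend continuously on the data in the norm $\|\cdot\|_{**}$. Hence the fixed point is continuous too.
\end{proof}

The function $u$ solves \eqref{P} as soon as all the $c_i$ and $\mu_i$ vanish. To detect this we use the \emph{forces}
\[
F_i=\int\big(\chi_ig(u)-h_i\big)\n u,\qquad F_{ij}=-\iint h_i(x)h_j(y)\n\Gamma(x-y)\,dx\,dy,
\]
for $i,j\ge1$. Note that $F_{ji}=-F_{ij}$.

\begin{lemma}\label{le:force}
\begin{enumerate}
\item If $\mu_i=0$ and $F_i=0$, then $c_i=0$.
\item $F_i=\sum_{j\ne i}F_{ij}+O(\eta\eps/R)$, and
\[
F_{ij}=\frac{A^2}{4\pi}\sigma_i\sigma_j\frac{x_i-x_j}{r_{ij}^3}+O\Big(\frac\nu{r_{ij}^2}\Big).
\]
\item With $B:=\int\chi_0\big(g(u)u-3G(u)\big)$, we have $0\le B\le CR\eps^2\eta$ and
\[
\sum_iF_i\cdot x_i=\frac{A^2}{4\pi}\sum_{i<j}\frac{\sigma_i\sigma_j}{r_{ij}}+B+O\big(R\eps^2(\nu+\eta^2)\big).
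\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\mu_i=0$, then
\[
F_i=-\int u_i\n(c_i\cdot Z)=\int(c_i\cdot Z)\n U+O(\nu|c_i|).
\]
The last integral is a fixed positive multiple of $c_i$.

2. By \eqref{eq:Ua}, \eqref{eq:est1} and \eqref{eq:Pi}, $\sigma_ih_i(\cdot+x_i)=g(U)+O(\nu\jap x^{-4})$. Moreover $|\chi_bg(u_i)|\le C(\jap x^{1-q}+\eps^{q-1})$, and $h_i$ is supported in $B_{b/8}(x_i)$. Therefore
\begin{equation}\label{eq:charge}
\int h_i=\sigma_iA+O(\nu),\qquad\int|h_i|\jap{x-x_i}\le C .
\end{equation}
This gives the expansion of $F_{ij}$. Since $\n\Gamma$ is odd, $\int h_i\n(\Gamma*h_i)=0$, and so
\begin{equation}\label{eq:Fi}
F_i=\sum_{j\ne i}F_{ij}-\int G(u)\n\chi_i-\int h_i\n\psi .
\end{equation}
The last two terms are $O(b^2\eps^q)$ and $O(\eta\eps/R)$. By \eqref{eq:conf}, $b^2\eps^q\le\eta\eps/R$.

3. By ({\bf g2}), $g(t)t-3G(t)$ is comparable to $|t|^q$ for small $t$. This and \eqref{eq:est2} give the bounds on $B$.

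Multiply \eqref{eq:Fi} by $x_i$ and add. The pair terms give $\sum_{i<j}F_{ij}\cdot(x_i-x_j)$, which is the Coulomb sum up to $O(n\eps\nu)$. In the other terms replace $x_i$ by $x$, with an error $O(nb^3\eps^q+n\eta\eps/R)$. Both errors are $O(R\eps^2\nu)$. An integration by parts gives
\[
-\sum_{i\ge1}\int G(u)\,x\cdot\n\chi_i=-3\int\chi_0G(u)-\int h_0\,x\cdot\n u .
\]
From $z\cdot\n\Gamma(z)=-\Gamma(z)$ we get $\int h_0\,x\cdot\n\psi=-\frac12\int h_0\psi$ and
\[
-\sum_{i\ge1}\int h_i\,x\cdot\n\psi=\int h_0\big[(u-\psi)+x\cdot\n(u-\psi)\big].
\]
The two displayed quantities add up to $B-\frac12\int h_0\psi$, and $\int h_0\psi=O(R\eps^2\eta^2)$.
\end{proof}

\section{The multiplicity result}\label{sec:rings}

Here we prove Theorem \ref{th:main}, whose hypotheses are assumed throughout. Subsection \ref{ss:conf} describes the configurations. Subsection \ref{ss:shape} deals with their shape and Subsection \ref{ss:size} with their size. The proof is completed in Subsection \ref{ss:proof}.

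\subsection{The two rings}\label{ss:conf}

The function $\frac1{\sin x}-\frac1x-\frac1{\pi-x}$ is smooth on $[0,\pi]$. Hence there is $\gamma\in\R$ such that
\begin{equation}\label{eq:csc}
\sum_{l=1}^{k-1}\frac1{\sin(\pi l/k)}=\frac{2k}\pi(\log k+\gamma)+O(1).
\end{equation}
For a large integer $K$ we set
\[
\alpha=\frac1{10q(M+1)},\qquad k_*=e^{-\gamma}16^{K^2},\qquad k=\lfloor k_*-k_*^{1-\alpha}\rfloor,
\]
and $m=Kk$, $\rho=m/\pi$. We write $\tO(X)$ for a quantity bounded by $C(\log k)^CX$. In particular $K=\tO(1)$.

For $j\in\mathbb Z/2m\mathbb Z$ let
\[
e_j=\big(\cos\tfrac{\pi j}m,\sin\tfrac{\pi j}m,0\big),\qquad e_j'=\big(-\sin\tfrac{\pi j}m,\cos\tfrac{\pi j}m,0\big).
\]
Let $W$ be the space of the pairs $w=(s,t)$ of $2K$-periodic real sequences, with $s$ even and of mean zero, and $t$ odd. We give it the supremum norm $|w|$. The inner and the outer ring consist of the points
\[
\begin{array}{ll}
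y_j=(\rho+s_j)e_j+t_je_j',&\hbox{with sign }(-1)^j,\\
p_l=(\rho+d)e_{2Kl},\quad l\in\mathbb Z/k\mathbb Z,&\hbox{with sign }+1 .
\end{array}
\]
We list all these points as $z_1,\dots,z_n$, and take $x_i=bz_i$. The configuration is invariant under the group $\mathcal G$ generated by the rotation of angle $2\pi/k$ about the third axis and by the reflections of the second and of the third coordinate.

The parameters range over the compact convex set $\mathcal Q$ defined by
\begin{gather*}
|w|\le k^{-2\alpha},\qquad k^{3\alpha}\le d\le k^{1-3\alpha},\qquad k^{2+3\alpha/4}\le b^{q-4}\le k^{2+2\alpha},\\
\hat a_i\in[-1,1],\quad\hbox{with $\hat a_i$ constant on each $\mathcal G$-orbit.}
\end{gather*}
Conditions \eqref{eq:conf} hold with $R=2b\rho$ and $\eps=C_0(\log k)/b$, for a fixed large $C_0$. Since $b\ge k^{2/q}$,
\begin{equation}\label{eq:sizes}
\nu=\tO(k^{-20\alpha}),\qquad\eta=\tO(k^2b^{4-q})=\tO(k^{-3\alpha/4}),\qquad b^4\eps^{q-2}\to0 .
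\end{equation}
So Proposition \ref{pr:glue} applies, with $a_i=\nu\hat a_i$. All the estimates below are uniform on $\mathcal Q$.

Put $E(z)=z/|z|^3$. By Lemma \ref{le:force}, the normalized force at $z_i$ is
\begin{equation}\label{eq:f}
\frac{4\pi b^2}{A^2}F_i=\sum_{j\ne i}\Big(\sigma_i\sigma_jE(z_i-z_j)+O\big(\nu|z_i-z_j|^{-2}\big)\Big)+\tO(\eta/k).
\end{equation}
By symmetry, it has the form $f_je_j+f_j'e_j'$ at $y_j$ and the form $f_*e_0$ at $p_0$. The sequences $(f_j)$ and $(f_j')$ are $2K$-periodic, the first even and the second odd.

\subsection{The shape of the configuration}\label{ss:shape}

On periodic sequences define
\[
(\Lambda s)_j=\sum_{l\ne0}(-1)^{l+1}\frac{s_j-s_{j+l}}{|l|^3}.
\]
We compute its symbol from $2l^{-3}=\int_0^\infty\tau^2\xi^l\,d\tau$, where $\xi=e^{-\tau}$:
\begin{align*}
\lambda(\kappa)&=2\sum_{l\ge1}(-1)^{l+1}\frac{1-\cos l\kappa}{l^3}\\
&=\int_0^\infty\frac{\tau^2\,\xi(1-\xi)(1-\cos\kappa)}{(1+\xi)(1+2\xi\cos\kappa+\xi^2)}\,d\tau\ \ge\ C^{-1}(1-\cos\kappa).
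\end{align*}
Hence $\mathcal L(s,t):=(-\Lambda s,2\Lambda t)$ is an isomorphism of $W$, and $\|\mathcal L^{-1}\|=\tO(1)$. We denote by $\bar s$ the mean of $(-1)^js_j$.

\begin{lemma}\label{le:shape}
We have
\begin{gather}
f_j=-(\Lambda s)_j-\frac{(-1)^j}{Kd}+O(k^{-4\alpha}),\qquad f_j'=2(\Lambda t)_j+O(k^{-4\alpha}),\label{eq:fj}\\
f_*=\frac{2\bar s}{d^2}+\tO(k^{-11\alpha}).\label{eq:fs}
\end{gather}
\end{lemma}

\begin{proof}
The errors in \eqref{eq:f} add up to $\tO(k^{-20\alpha})$. The Coulomb force of the outer ring on $p_0$ is radial, of size $\frac1{2(\rho+d)}\sum_{l\ne0}|p_0-p_l|^{-1}=\tO(1/k)$.

In the remaining Coulomb sums we straighten the rings. To compute the force at $y_j$, or at $p_0$ when $j=0$, use coordinates with origin $\rho e_j$ and axes $e_j,e_j'$. Replace $y_{j+l}$ by $(s_{j+l},l+t_{j+l})$, replace an outer point on the ray through $e_{j+l}$ by $(d,l)$, and let $l$ run over $\mathbb Z$.

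For $|l|\le\sqrt k$, a point at distance $r$ from the given one is moved by $O(r^2/\rho)$, and its contribution changes by $O(1/(r\rho))$. The points with $|l|>\sqrt k$ contribute $O(k^{-1/2})$, both before and after the change. The total error is $O(k^{-1/2})$, which is negligible.

The force of the straight inner ring on its own points vanishes for $w=0$. Moreover $DE(0,l)=|l|^{-3}\,\mathrm{diag}(1,-2)$. So this force is $(\mathcal Lw)_j+O(|w|^2)$. The outer points have spacing $2K$, and
\[
\int_\R E(x,\tau)\,d\tau=(2/x,0),\qquad\int_\R|\partial_\tau E(x,\tau)|\,d\tau\le C/x^2 .
\]
Hence their force on $y_j$ is $(-1)^j\big(-\frac1{Kd},0\big)+O(d^{-2})$. This proves \eqref{eq:fj}.

Let $\Phi(x,\tau)=x(x^2+\tau^2)^{-3/2}$. The radial force of the straight inner ring on $p_0$ is
\[
\sum_j(-1)^j\Phi(d-s_j,j+t_j)=\sum_j(-1)^j\big(\Phi-s_j\partial_x\Phi+t_j\partial_\tau\Phi\big)(d,j)+O(|w|^2d^{-3}).
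\]
Three summations by parts give $\sum_j(-1)^j\Phi(d,j)=O(d^{-4})$. For a $2K$-periodic sequence $(\beta_j)$ with mean $\bar\beta$,
\[
\sum_j\beta_j\varphi(j)=\bar\beta\int\varphi+O\Big(K\|\beta\|_\infty\int|\varphi'|\Big).
\]
We apply this to the other two terms. As $\int\partial_x\Phi(d,\tau)\,d\tau=-2/d^2$ and $\int\partial_\tau\Phi(d,\tau)\,d\tau=0$, they give $2\bar s/d^2+O(K|w|d^{-3})$. This proves \eqref{eq:fs}.
\end{proof}

\begin{lemma}\label{le:d}
Let $K$ be large.
\begin{enumerate}
\item If $d=k^{3\alpha}$ and the sequence $(f_j)$ is constant, then $f_*<0$.
\item If $d=k^{1-3\alpha}$, then $f_*>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Multiply the first equation in \eqref{eq:fj} by $(-1)^j$ and take the mean. We get $\lambda(\pi)\bar s=-1/(Kd)+O(k^{-4\alpha})$. By \eqref{eq:fs},
\[
f_*=-\frac{2+o(1)}{\lambda(\pi)K}\,k^{-9\alpha}<0 .
\]

2. Let $F_{ll'}$ be the pair force between $bp_l$ and $bp_{l'}$. By symmetry, antisymmetry and 2 of Lemma \ref{le:force},
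\[
k\,p_0\cdot\sum_{l\ne0}F_{0l}=\sum_{l<l'}F_{ll'}\cdot(p_l-p_{l'})=\frac{A^2}{4\pi b^2}\sum_{l<l'}\frac{1+O(\nu)}{|p_l-p_{l'}|}.
\]
So the outer ring contributes to $f_*$ at least $C^{-1}k\rho^{-2}\ge C^{-1}K^{-2}k^{-1}$.

For $|j|\le m$ we have $|p_0-y_j|\ge C^{-1}(d+|j|)$. Grouping consecutive points in pairs, we see from \eqref{eq:f} that the inner ring contributes $O(d^{-2}+\nu/d)=\tO(k^{-1-17\alpha})$. The last term in \eqref{eq:f} is $\tO(k^{-1-3\alpha/4})$. Hence the outer ring prevails.
\end{proof}

\subsection{The size of the configuration}\label{ss:size}

Set
\[
\mathcal V=\frac{4\pi b}{A^2}\sum_iF_i\cdot x_i,\qquad\mathcal E=-\sum_{i<j}\frac{\sigma_i\sigma_j}{|z_i-z_j|}.
\]
Since $bR\eps^2=\tO(k)$, item 3 of Lemma \ref{le:force} and \eqref{eq:sizes} give
\begin{equation}\label{eq:V}
\mathcal V=-\mathcal E+\frac{4\pi b}{A^2}B+\tO(k^{1-3\alpha/2}).
\end{equation}

\begin{lemma}\label{le:b}
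Let $K$ be large. Then $\mathcal V>0$ if $b^{q-4}=k^{2+3\alpha/4}$, and $\mathcal V<0$ if $b^{q-4}=k^{2+2\alpha}$.
\end{lemma}

\begin{proof}
We first compute $\mathcal E$. On $(0,m]$ the function $\big(2\rho\sin\frac{\pi l}{2m}\big)^{-1}-l^{-1}$ is increasing and $O(1/m)$. So the pairs in the inner ring contribute
\[
m\sum_{l=1}^{2m-1}\frac{(-1)^{l+1}}{2\rho\sin(\pi l/2m)}+O(m|w|)=2m\log2+\tO(k^{1-2\alpha}).
\]
By \eqref{eq:csc}, the pairs in the outer ring contribute
\[
-\frac k{4(\rho+d)}\sum_{l=1}^{k-1}\frac1{\sin(\pi l/k)}=-\frac k{2K}(\log k+\gamma)+\tO(d).
\]
Grouping consecutive inner points, we see that the mixed pairs contribute $O(k/d)$. By the choice of $k$,
\begin{equation}\label{eq:E}
\mathcal E=\frac k{2K}\log\frac{k_*}k+\tO(k^{1-2\alpha})=\frac{1+o(1)}{2K}\,k^{1-\alpha}.
\end{equation}

If $b^{q-4}=k^{2+2\alpha}$, then $bB=\tO(k\eta)=\tO(k^{1-2\alpha})$. So $\mathcal V<0$ by \eqref{eq:V} and \eqref{eq:E}.

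To bound $B$ from below, let $2R\le|x|\le3R$. By \eqref{eq:charge} and \eqref{eq:est2},
\[
u(x)=A\sum_i\sigma_i\Gamma(x-x_i)+O(\eps\nu+\eps\eta).
\]
The outer ring contributes at least $Ak/(16\pi R)$. The inner one, grouped in pairs, contributes $O(mb/R^2)=O(1/R)$. As $\eps=\tO(k/R)$, we find $u(x)\ge C^{-1}k/R$. The integrand of $B$ is nonnegative everywhere, and therefore
\[
bB\ge C^{-1}bR^3(k/R)^q\ge C^{-1}K^{3-q}k^3b^{4-q}.
\]
For $b^{q-4}=k^{2+3\alpha/4}$ the right-hand side equals $C^{-1}K^{3-q}k^{1-3\alpha/4}$, which dominates the other terms in \eqref{eq:V}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:proof}

Let $\mathbf f\in W$ be obtained from $(f_j,f_j')_j$ by subtracting from $(f_j)$ its mean. In the degenerate case, let $\varsigma$ be the sign of the limit in Definition \ref{def:adm}. Denote by $[\,\cdot\,]$ the projection of a scalar parameter onto its interval in $\mathcal Q$. Consider the continuous map
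\[
(w,d,b,\hat a_i)\longmapsto\big(w-\mathcal L^{-1}\mathbf f,\ [d-f_*],\ [b+\mathcal V],\ [\hat a_i-\varsigma\mu_i]\big).
\]
By \eqref{eq:fj} its first component is $\tO(k^{-3\alpha})$. So it maps $\mathcal Q$ into itself, and by Brouwer's theorem it has a fixed point. At this point $\mathbf f=0$.

By Lemmas \ref{le:d} and \ref{le:b}, neither $d$ nor $b$ can be an endpoint of its interval. Thus $f_*=0$ and $\mathcal V=0$. If $\hat a_i=\pm1$, then \eqref{eq:est1} gives $\mu_i=\mu(\pm\nu)+O(\nu^{M+1})$. As $M$ is odd, $\pm\varsigma\mu_i>0$, which is impossible at a fixed point. Hence all the $\mu_i$ vanish.

Since $\mathbf f=0$, we have $f_j'=0$ and $f_j=f_0$ for all $j$. Therefore
\[
0=\mathcal V=f_0\sum_j(\rho+s_j)=2m\rho f_0 .
\]
So every $F_i$ is zero, and every $c_i$ is zero by 1 of Lemma \ref{le:force}. It follows that $u_K:=u$ satisfies $u=\Gamma*g(u)$, with $g(u)=O(|x|^{1-q})$. It is a $\mathcal G$-invariant classical solution of \eqref{P}.

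The uniform approximation follows from \eqref{eq:est1}, \eqref{eq:est2} and \eqref{eq:sum}, and it shows that $u$ changes sign. Moreover
\begin{align*}
\int|\n u|^2&=\sum_{i\ge1}\int\chi_ig(u)u+\int h_0u\\
&=n\Big(\int g(U)U+o(1)\Big)+O(R\eps^2\eta)=(1+o(1))\,n\int|\n U|^2 .
\end{align*}

Suppose that $u$ is radial about some point. This point is unique, because $u\not\equiv0$ vanishes at infinity. So it is fixed by $\mathcal G$, and it must be the origin. But $|u(x_i)|\to U(0)$, while $u(0,0,|x_i|)=O(\eps)$ by \eqref{eq:est2}. Hence $u$ is nonradial.\hfill$\square$

\section{Existence of admissible solutions}\label{sec:adm}

In this section ({\bf g1-3}) hold. If $t_0<\infty$, for the purposes of this section we set $g(t)=0$ for $|t|\ge t_0$. Then $0\le G(t)\le Ct^6$. We write $I(v)=\frac12\|\n v\|_2^2-\int G(v)$.

By the zero mass theorem of Berestycki and Lions \cite[Section 5]{BL1}, the dilation invariant supremum
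\[
C_*=\sup_{v\in\D\setminus\{0\}}\|\n v\|_2^{-6}\int G(v)
\]
is attained by a positive, radial, nonincreasing classical solution. We call any such maximizer $U$ a \emph{ground state}. It satisfies $U(0)<t_0$, since otherwise it would be constant. Hence $g(U)>0$, $U'<0$, and $U$ solves the original problem.

Every solution $v\ne0$ satisfies the Pohozaev identity $\|\n v\|_2^2=6\int G(v)$. So $I(v)=\frac13\|\n v\|_2^2\ge I(U)$, with equality exactly when $v$ attains $C_*$. In particular, the energies of the solutions in Theorem \ref{th:main} are unbounded. It remains to find an admissible ground state.

\begin{proof}[Proof of Theorem \ref{th:an}]
{\sc Claim:} the value at the origin has a maximum on the set of ground states.

Let $U_j$ be ground states such that $T_j=U_j(0)$ tends to the supremum. They all have the same Dirichlet norm. If $T_j\to\infty$, then $t_0=\infty$ and $0\le-\Delta U_j\le o(T_j^5)$. Hence $U_j\ge T_j/2$ on a ball of radius $r_j$ with $r_j^2T_j^4\to\infty$. This gives $\int U_j^6\to\infty$, against the Sobolev inequality. So $T_j$ converges, and $U_j$ converges in $C^1_{loc}$ to a nontrivial, nonnegative, nonincreasing solution in $\D$. By Fatou's lemma and the maximum principle it is a ground state, which proves the claim.

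Let $U$ realize this maximum. If it is nondegenerate, we are done. Otherwise consider the family \eqref{eq:Ua}. By ({\bf g4}), there is $\delta'>0$ such that $g$ is holomorphic and $O(t^{q-1})$ on the discs $\{|z-t|<\delta't\}$, $0<t\le U(0)$. Since $U\ge C^{-1}\jap x^{-1}$, the map $\phi\mapsto g(U+\phi)$ is analytic near $0\in Y$, for the norm $\|\cdot\|_{**}$ in the target.

By the implicit function theorem, $\phi^a$ and $\mu(a)$ are analytic in $a$. Differentiating \eqref{eq:Ua} at $a=0$ and testing with $\zeta$, we find that $\mu'(0)=0$ and that $\partial_aU_a|_{a=0}$ is a nonzero multiple of $\zeta$. Moreover $H(a):=I(U_a)$ satisfies
\[
H'(a)=-\mu(a)\int Z_0\,\partial_a\phi^a=-\mu(a).
\]
If $\mu\equiv0$, then $U_a$ is a positive solution with energy $I(U)$ for small $a$, hence a ground state. As $\zeta(0)\ne0$, this contradicts the choice of $U$. So $\mu(a)\sim\mu_0a^M$ with $\mu_0\ne0$ and $M\ge2$.

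Testing \eqref{eq:Ua} with $x\cdot\n U_a$ gives $\|\n U_a\|_2^2-6\int G(U_a)=O(\mu(a))$. From this and the definition of $C_*$,
\[
H(0)\le\max_{\ell>0}I\big(U_a(\cdot/\ell)\big)\le H(a)+C\mu(a)^2 .
\]
But $H(a)-H(0)\sim-\mu_0a^{M+1}/(M+1)$ and $M+1<2M$. The inequality can hold for both signs of $a$ only if $M$ is odd. Thus $U$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mon}]
We show that a ground state $U$ is nondegenerate, by an oscillation argument of the type used in \cite{K}. Suppose that $\zeta$ exists. Since
\[
L(x\cdot\n U)=2g(U),\qquad LU=g(U)\big(1-\theta(U)\big),
\]
we have
\begin{equation}\label{eq:orth}
\int\zeta g(U)=\int\zeta g(U)\theta(U)=0 .
\end{equation}
In particular $\zeta$ changes sign. Its zeros are simple.

Suppose that $\zeta$ has two zeros, and let $r_1<r_2$ be the first two. Some nontrivial combination $\phi$ of $\zeta\mathbf 1_{\{r<r_1\}}$ and $\zeta\mathbf 1_{\{r_1<r<r_2\}}$ satisfies $\int g(U)\phi=0$. The form
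\[
Q(\phi)=\int\big(|\n\phi|^2-g'(U)\phi^2\big)
\]
vanishes on it. Now $U$ minimizes the Dirichlet integral for fixed $\int G$. So $Q\ge0$ on the compactly supported Lipschitz functions which are orthogonal to $g(U)$. Thus $\phi$ is a constrained minimizer, and $L\phi=\beta g(U)$ for some $\beta\in\R$. As $\phi=0$ for $r>r_2$, we get first $\beta=0$ and then $\phi\equiv0$, a contradiction.

So $\zeta$ has exactly one zero $r_1$. By ({\bf g5}), the function $\zeta g(U)\big[\theta(U)-\theta(U(r_1))\big]$ does not change sign, and by \eqref{eq:orth} its integral is zero. Hence $\theta$ is constant on $(0,U(0)]$, where $g$ must be a multiple of $t^{q-1}$. Then $\|\n U\|_2^2=q\int G(U)$, which contradicts the Pohozaev identity because $q>6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPW} W. Ao, M. Musso, F. Pacard, J. Wei, \emph{Solutions without any symmetry for semilinear elliptic problems}, J. Funct. Anal. 270 (2016), 884--956.

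\bibitem{AP} A. Azzollini, A. Pomponio, \emph{On a ``zero mass'' nonlinear Schr\"odinger equation}, Adv. Nonlinear Stud. 7 (2007), 599--627.

\bibitem{BW} T. Bartsch, M. Willem, \emph{Infinitely many nonradial solutions of a Euclidean scalar field equation}, J. Funct. Anal. 117 (1993), 447--460.

\bibitem{BF} V. Benci, D. Fortunato, \emph{Towards a unified field theory for classical electrodynamics}, Arch. Ration. Mech. Anal. 173 (2004), 379--414.

\bibitem{BL1} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, I}, Arch. Ration. Mech. Anal. 82 (1983), 313--345.

\bibitem{BL2} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, II}, Arch. Ration. Mech. Anal. 82 (1983), 347--375.

\bibitem{BL3} H. Berestycki, P.-L. Lions, \emph{Existence d'\'etats multiples dans des \'equations de champs scalaires non lin\'eaires dans le cas de masse nulle}, C. R. Acad. Sci. Paris 297 (1983), 267--270.

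\bibitem{CM} M. Clapp, L. A. Maia, \emph{Existence of a positive solution to a nonlinear scalar field equation with zero mass at infinity}, Adv. Nonlinear Stud. 18 (2018), 745--762.

\bibitem{CMP} M. Clapp, L. A. Maia, B. Pellacci, \emph{An upper bound for the least energy of a sign-changing solution to a zero mass problem}, arXiv preprint.

\bibitem{dPMPP} M. del Pino, M. Musso, F. Pacard, A. Pistoia, \emph{Large energy entire solutions for the Yamabe equation}, J. Differential Equations 251 (2011), 2568--2597.

\bibitem{D} W. Ding, \emph{On a conformally invariant elliptic equation on $\R^n$}, Comm. Math. Phys. 107 (1986), 331--335.

\bibitem{ET} L. Erbe, M. Tang, \emph{Structure of positive radial solutions of semilinear elliptic equations}, J. Differential Equations 133 (1997), 179--202.

\bibitem{FW} A. Floer, A. Weinstein, \emph{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. 69 (1986), 397--408.

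\bibitem{JL} W. Ji, Y. Luo, \emph{Existence of infinitely many nonradial solutions for $-\Delta u=g(u)$ in $\R^5$}, arXiv:2612.03198.

\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. 105 (1989), 243--266.

\bibitem{LU} S. Lorca, P. Ubilla, \emph{Symmetric and nonsymmetric solutions for an elliptic equation on $\R^N$}, Nonlinear Anal. 58 (2004), 961--968.

\bibitem{M1} J. Mederski, \emph{Nonradial solutions of nonlinear scalar field equations}, Nonlinearity 33 (2020), 6349--6380.

\bibitem{M2} J. Mederski, \emph{General class of optimal Sobolev inequalities and nonlinear scalar field equations}, J. Differential Equations 281 (2021), 411--441.

\bibitem{MPW} M. Musso, F. Pacard, J. Wei, \emph{Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 14 (2012), 1923--1953.

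\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$}, Calc. Var. Partial Differential Equations 37 (2010), 423--439.

\end{thebibliography}
\end{document}
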